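\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\title{Siegel modular forms at prime discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nonzero Siegel modular form of level one, degree $n$ and weight greater than $n/2+1$ has a nonzero Fourier coefficient of discriminant $p$ for a positive proportion of primes $p$. In particular, such forms are determined by their coefficients of prime discriminant. In even degree this was known only with ``square-free'' in place of ``prime''. The proof rests on a criterion for the nonvanishing of half-integral weight coefficients at primes, obtained from a congruence mod 2.
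\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coefficients of prime discriminant}

Let $\rho:\GL_n(\mathbb{C})\rightarrow\GL(W)$ be a finite dimensional algebraic representation. Its \emph{weight} $k(\rho)$ is the largest integer $k$ for which $\rho\otimes\det^{-k}$ is polynomial. A Siegel modular form of degree $n$, level one and type $\rho$ is a holomorphic function $F:\mathbb{H}_n\rightarrow W$ satisfying
$$F\big((AZ+B)(CZ+D)^{-1}\big)=\rho(CZ+D)F(Z)\quad\text{for all }\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Sp_{2n}(\mathbb{Z}),$$
and holomorphic at the cusp if $n=1$. Scalar forms of weight $k$ are the case $\rho=\det^k$. Writing $e(x)=e^{2\pi i x}$, we have a Fourier expansion
$$F(Z)=\sum_{T\ge0}a(F,T)\,e(\tr TZ)$$
over half-integral symmetric matrices $T$. By the \emph{discriminant} of $T$ we mean the integer
$$d(T)=\begin{cases}\det(2T), & n\text{ even},\\ \frac12\det(2T), & n\text{ odd}.\end{cases}$$

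Integral representations of $L$-functions often require a nonzero coefficient $a(F,T)$, and they are simplest when $d(T)$ is as close to a prime as possible. This leads to the following question.

\begin{question}\label{q:prime}
Let $F\ne0$. Are there infinitely many primes $p$ such that $a(F,T)\neq0$ for some $T$ with $d(T)=p$?
\end{question}

\begin{remark}
Zagier \cite{Zagier} proved that a nonzero cusp form of degree 2 has a nonzero coefficient at a primitive $T$, and Yamana \cite{Yamana} extended this to higher degree and level. Saha \cite{Saha} showed that in degree 2 one can take $d(T)$ odd and square-free; see Saha--Schmidt \cite{SahaSchmidt} for square-free levels and J\"a\"asaari--Lester--Saha \cite{JLS} for the signs and sizes of these coefficients. B\"ocherer--Das \cite{BD} obtained odd square-free discriminants in every degree, allowing vector-valued forms.
\end{remark}

\begin{remark}
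In odd degree the method of \cite{BD} ends with elliptic modular forms of integral weight, and there it also gives prime discriminants. In even degree it ends with forms of half-integral weight, which need not be eigenforms even if $F$ is one. To our knowledge Question \ref{q:prime} has been open in every even degree, including $n=2$.
\end{remark}

The purpose of this note is to answer Question \ref{q:prime} in all degrees.

\subsection{Main results}

A property holds for a \emph{positive proportion} of primes if the primes having it form a set of positive lower natural density. For $w\in\frac12\mathbb{Z}$ with $w>0$, let $M_w(M,\chi)$ be the space of holomorphic modular forms of weight $w$ on $\Gamma_0(M)$ with character $\chi$. When $w\notin\mathbb{Z}$ we require $4\mid M$ and follow the conventions of \cite{Shimura}. We put $q=e(\tau)$.

Everything will be deduced from a criterion in degree one.

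\begin{theorem}\label{thm:criterion}
Let $g=\sum c(m)q^m\in M_w(M,\chi)$. Assume that $c(m_0)\ne0$ for some $m_0\ge1$ coprime to $M$. If $w\in\{1/2,3/2\}$, assume also that $m_0$ is not a square. Then $c(p)\ne0$ for a positive proportion of primes $p$.
\end{theorem}

\begin{remark}
The form $g$ need not be cuspidal or an eigenform. The case $w\in\mathbb{Z}$ is known (compare \cite{Bellaiche2019}) and is included for later use. For $w\notin\mathbb{Z}$, the closest earlier result is the Fundamental Lemma of Ono--Skinner \cite{OnoSkinner}. It gives nonzero coefficients at products of $r$ primes from a set of positive density, where $r$ depends on $g$. They reach $r=1$ in examples, by inspecting coefficients.
\end{remark}

Our answer to Question \ref{q:prime} is as follows.

\begin{theorem}\label{thm:siegel}
Let $F$ be a nonzero Siegel modular form of degree $n\ge1$, level one and type $\rho$, with $k(\rho)>n/2+1$. Then for a positive proportion of primes $p$ there is a $T$ with
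$$d(T)=p\quad\text{and}\quad a(F,T)\ne0.$$
In particular, two forms of type $\rho$ are equal if their coefficients of discriminant $p$ agree for all primes $p$ outside a set of density zero.
\end{theorem}

\begin{remark}
The hypothesis on the weight holds for every nonconstant scalar form of degree 2. It cannot be relaxed to $k(\rho)\ge n/2+1$, by Example \ref{ex:leech}. The proportion that we obtain depends on $F$.
\end{remark}

At higher level the conclusion can fail, for instance for $F(NZ)$. For scalar forms we determine exactly when it holds.

\begin{theorem}\label{thm:level}
Let $n\ge2$, and let $F$ be a Siegel modular form of scalar weight $k>n/2+1$ on $\Gamma_0^{(n)}(N)$ with character $\chi$. Then the following are equivalent:
\begin{enumerate}
\item $a(F,T_0)\ne0$ for some $T_0>0$ such that $d(T_0)$ is coprime to $2N$ and $2T_0$ has rank $n-1$ modulo each prime factor of $d(T_0)$;
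\item for a positive proportion of primes $p$ there is a $T$ with $d(T)=p$ and $a(F,T)\ne0$.
\end{enumerate}
\end{theorem}

The rank condition in (1) is automatic if $d(T_0)$ is square-free. For $n=2$ it says that $T_0$ is primitive.

Theorem \ref{thm:siegel} has the following consequence for $L$-functions of degree 8.

\begin{corollary}\label{cor:bessel}
Let $F$ be a scalar cuspidal Hecke eigenform of degree 2 and level one which is not a Saito--Kurokawa lift, and let $\pi_F$ be its automorphic representation. For a positive proportion of primes $p$, there is a character $\Lambda$ of the class group of $\mathbb{Q}(\sqrt{-p})$ such that $\pi_F$ has a nonzero $\Lambda$-Bessel period and
$$L(1/2,\pi_F\times\mathrm{AI}(\Lambda))\ne0,$$
where $\mathrm{AI}(\Lambda)$ is the automorphic induction of $\Lambda$ to $\GL_2$.
\end{corollary}

\subsection{Novelty of the proof}

The square-free discriminants in \cite{Saha} and \cite{BD} come from a mean square estimate for half-integral weight coefficients, followed by a sieve. That argument does not isolate primes, and we use a congruence in its place.

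As in Ono \cite{Ono} and Ono--Skinner \cite{OnoSkinner}, multiplication by the theta series $\theta\equiv1\pmod 2$ makes a form of half-integral weight congruent to one of integral weight. This only detects the coefficients of minimal 2-adic valuation, whose indices could a priori all be composite. We rule this out in two steps. Before normalizing the form, we restrict its expansion to a set of residue classes containing no squares. We then use that the traces of the Galois representation attached to the Hecke algebra span an \emph{ideal}, which contains $T_m$ for every non-square $m$ (Lemma \ref{lem:traces}). So the minimal valuation is attained at a prime, and hence on a Chebotarev set of primes. The study of coefficients at primes through traces with values in the Hecke algebra is due to Bella\"iche \cite{Bellaiche2012}, \cite{Bellaiche2019}.

To pass to degree $n$ we follow the induction of B\"ocherer--Das \cite{BD}, through Taylor and Fourier--Jacobi coefficients. Since the induction hypothesis now supplies an index of prime discriminant, only Weil representations of cyclic groups of order $r$ or $2r$, with $r$ prime, occur. They are handled directly in Lemma \ref{lem:primeindex}, and no cuspidality is needed.

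\section{Examples}

The first two examples show the congruence at work. The third concerns the bound on the weight.

\begin{example}
Igusa's cusp form $\chi_{10}$ of degree 2 is the Maass lift of the Jacobi form $\eta^{18}\vartheta^2$, where $\vartheta=\sum_{j\in\mathbb{Z}}(-1)^jq^{(2j+1)^2/8}e((j+\frac12)z)$. For primitive $T$ we have $a(\chi_{10},T)=c(d(T))$, where (see \cite{EZ})
$$\sum c(m)q^m=q^3-2q^4-16q^7+36q^8+99q^{11}-272q^{12}-240q^{15}+\cdots.$$
Since $\vartheta^2\equiv\sum_{l\text{ odd}}q^{l^2/4}e(lz)\pmod2$, Jacobi's formula for $\eta^3$ gives
$$\sum c(m)q^m\equiv\eta(4\tau)^{18}\equiv\eta(8\tau)^3\eta(16\tau)^3\equiv\sum_{x,y>0\text{ odd}}q^{x^2+2y^2}\pmod2.$$
A prime $p\equiv3\pmod 8$ has exactly one representation of this shape. So $a(\chi_{10},T)$ is odd whenever $d(T)$ is such a prime.
\end{example}

\begin{example}
The degree 4 theta series of the lattices $E_8\oplus E_8$ and $D_{16}^+$ differ by a nonzero form of weight 8, the Schottky form. By Theorem \ref{thm:siegel}, for a positive proportion of primes $p$, some even quaternary lattice of determinant $p$ has different numbers of embeddings into these two lattices.

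The Schottky form is the Ikeda lift \cite{Ikeda} of the weight $13/2$ form of Kohnen--Zagier \cite{KZ},
$$q-56q^4+120q^5-240q^8+9q^9+1440q^{12}-1320q^{13}-704q^{16}-240q^{17}+\cdots.$$
Among the terms displayed, only those at squares survive mod 2. This is the reason for removing the squares before normalizing in \S\ref{sec:proofcriterion}.
\end{example}

\begin{example}\label{ex:leech}
Let $L\subset\mathbb{R}^{24}$ be the Leech lattice, and view elements of $L^{24}$ as square matrices $X$ with columns in $L$. The theta series
$$F(Z)=\sum_{X\in L^{24}}\det(X)\,e\big(\tfrac12\tr(X^tXZ)\big)$$
has degree $n=24$, level one and weight $13=n/2+1$ (see \cite{Freitag}). Every automorphism of $L$ has determinant 1, so the coefficient at half the Gram matrix of a basis is $\pm|\mathrm{Aut}(L)|$. Thus $F\ne0$. However, $d(\frac12X^tX)=\det(X)^2$ is the square of an integer, so all coefficients of prime discriminant vanish.
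\end{example}

\section{Proof of Theorem \ref{thm:criterion}}

\subsection{Traces in the Hecke algebra}

Let $\ell$ be a prime. Let $\mathcal{O}$ be the ring of integers of a finite extension of $\mathbb{Q}_\ell$, with maximal ideal $\mathfrak{m}$. The next lemma is a variant of results in \cite{Bellaiche2012} and \cite{Bellaiche2019}.

\begin{lemma}\label{lem:traces}
Let $k\ge1$ be an integer, let $\ell\mid M$, and let $G=\sum b(m)q^m\in M_k(M,\chi)$ have coefficients in $\mathcal{O}$. Assume that $b(m)\in\mathcal{O}^\times$ for some $m$ coprime to $M$. If $\ell=2$, assume also that $m$ is not a square. Then the primes $p$ with $b(p)\in\mathcal{O}^\times$ have positive density.
\end{lemma}

\begin{proof}
We may enlarge $\mathcal{O}$ so that it contains the values of $\chi$ and all Hecke eigenvalues on $M_k(M,\chi)$. Let $\mathbb{T}$ be the $\mathcal{O}$-algebra generated by the operators $T_p$, $p\nmid M$, acting on the forms with coefficients in $\mathcal{O}$. These operators are simultaneously diagonalizable over the fraction field. Hence the systems of eigenvalues identify $\mathbb{T}$ with a closed subalgebra of a finite product $\prod_i\mathcal{O}$.

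Let $\Gamma$ be the Galois group of the maximal extension of $\mathbb{Q}$ unramified outside $M\infty$. The $i$-th system of eigenvalues is given by the traces of Frobenius in a continuous two-dimensional representation $\rho_i$ of $\Gamma$. This is due to Deligne \cite{Deligne} and Deligne--Serre \cite{DS} for cusp forms, and $\rho_i$ is a sum of two characters for Eisenstein series. All the $\rho_i$ have the same determinant $\delta:\Gamma\rightarrow\mathcal{O}^\times$, given by $\delta(\Frob_p)=\chi(p)p^{k-1}$.

Put $t=(\tr\rho_i)_i$. Then $t(\Frob_p)=T_p$, so $t(\Gamma)\subset\mathbb{T}$ by Chebotarev's theorem and continuity. The Cayley--Hamilton theorem gives $\tr\rho_i(y)=\rho_i(y)+\delta(y)\rho_i(y)^{-1}$. Multiplying by $\rho_i(x)$ and taking traces, we get
\begin{equation}\label{eq:trace}
t(x)t(y)=t(xy)+\delta(y)\,t(xy^{-1}),\qquad x,y\in\Gamma.
\end{equation}
Let $I$ be the $\mathcal{O}$-linear span of $t(\Gamma)$. As $\delta(y)$ lies in $\mathcal{O}$, equation (\ref{eq:trace}) shows that $I$ is stable under multiplication by each $T_p$. So $I$ is an ideal of $\mathbb{T}$.

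We claim that $T_m\in I$. If $\ell$ is odd, then $1=t(1)/2\in I$ and $I=\mathbb{T}$. If $m$ is not a square, choose a prime $p$ dividing $m$ to an odd power. The recursion
$$T_{p^{j+1}}=T_pT_{p^j}-\chi(p)p^{k-1}T_{p^{j-1}}$$
shows that $T_{p^j}\in T_p\mathbb{T}$ for odd $j$. Therefore $T_m\in T_p\mathbb{T}\subset I$.

Define an $\mathcal{O}$-linear map $\lambda:\mathbb{T}\rightarrow\mathcal{O}/\mathfrak{m}$ by letting $\lambda(T)$ be the coefficient of $q$ in $TG$, taken modulo $\mathfrak{m}$. Then $\lambda(T_m)=b(m)\bmod\mathfrak{m}$ is nonzero. By the claim, $\lambda\circ t$ is not identically zero on $\Gamma$. It is a locally constant class function whose value at $\Frob_p$ is $b(p)\bmod\mathfrak{m}$, so the lemma follows from Chebotarev's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:proofcriterion}

We use three standard facts.
\begin{enumerate}
\item[(a)] The space $M_w(M,\chi)$ has a basis of forms whose coefficients lie in a number field and have bounded denominators. (For $w\notin\mathbb{Z}$, see \cite[Lem. 8]{SerreStark}.)
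\item[(b)] Let $M\mid M'$, and let $\psi$ be a Dirichlet character mod $M'$, not necessarily primitive. Then $g\otimes\psi=\sum\psi(m)c(m)q^m$ lies in $M_w(M'',\chi\psi^2)$, for a level $M''$ with the same prime factors as $M'$ (\cite[Lem. 3.6]{Shimura}, \cite{SerreStark}).
\item[(c)] A nonzero form of weight $w\in\frac12+\mathbb{Z}$ whose coefficients are supported on finitely many square classes has $w=1/2$ or $3/2$ (Vign\'eras \cite{Vigneras}; see also \cite{Bruinier}).
\end{enumerate}

First, we may assume that $m_0$ is not a square whenever $w\notin\mathbb{Z}$. Indeed, for $w\ge5/2$ the series $\sum_{(m,M)=1}c(m)q^m$ is a nonzero modular form by (b), and by (c) it is not supported on squares.

Next, by (a) we can write $g=\sum z_ig_i$, where the $z_i\in\mathbb{C}$ are linearly independent over $\overline{\mathbb{Q}}$ and the $g_i\in M_w(M,\chi)$ have algebraic coefficients. A coefficient of $g$ vanishes if and only if the same coefficient of every $g_i$ vanishes. Replacing $g$ by a $g_i$ whose $m_0$-th coefficient is nonzero, we may assume that the $c(m)$ lie in a number field $E$ and have bounded denominators.

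Suppose that $w\in\mathbb{Z}$. Choose a prime of $E$, above an odd prime $\ell\nmid m_0$, at which $g$ is integral and $c(m_0)$ is a unit. The theorem follows from Lemma \ref{lem:traces} at level $M\ell$.

Suppose now that $w\notin\mathbb{Z}$. Since $m_0$ is not a square, there is an odd prime $r$ with $\left(\frac{m_0}{r}\right)=-1$. Put $M'=Mr$, let $\Psi$ be the group of real characters mod $M'$, and set
$$g^\flat=\frac1{|\Psi|}\sum_{\psi\in\Psi}\psi(m_0)\,g\otimes\psi=\sum_{m\in\mathcal{C}}c(m)q^m.$$
Here $\mathcal{C}$ is the set of positive integers congruent mod $M'$ to $m_0$ times the square of a unit. Every element of $\mathcal{C}$ is a non-square coprime to $M'$. The form $g^\flat$ is nonzero because $m_0\in\mathcal{C}$, and it lies in $M_w(M'',\chi)$ by (b).

Let $\mathcal{O}$ be the completion of the ring of integers of $E$ at a prime above 2. Since the denominators are bounded, we can scale $g$ so that $g^\flat\in\mathcal{O}[[q]]$ and $c(m_1)\in\mathcal{O}^\times$ for some $m_1\in\mathcal{C}$. Let $\theta=1+2\sum_{j\ge1}q^{j^2}$. The product
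$$G=g^\flat\theta=\sum b(m)q^m$$
is a modular form of integral weight $w+\frac12$ on $\Gamma_0(M'')$ with a character, and
\begin{equation}\label{eq:congruence}
G\equiv g^\flat\pmod{2}.
\end{equation}
In particular $b(m_1)\in\mathcal{O}^\times$, where $m_1$ is a non-square coprime to $M''$. By Lemma \ref{lem:traces} with $\ell=2$, the coefficient $b(p)$ is a unit for a set of primes of positive density. For each such $p$, the congruence (\ref{eq:congruence}) shows that $p\in\mathcal{C}$ and $c(p)\ne0$. \qed

\section{Proofs of Theorems \ref{thm:siegel} and \ref{thm:level}}

\subsection{Jacobi forms}

Let $n\ge2$, and let $S>0$ be half-integral of size $n-1$. For $t\in\mathbb{Z}$ and a row vector $\mu\in\mathbb{Z}^{n-1}$, put
$$T_{t,\mu}=\begin{pmatrix}t&\mu/2\\ \mu^t/2&S\end{pmatrix},\qquad Q(\mu)=\tfrac14\mu S^{-1}\mu^t,\qquad M_S=\begin{cases}4d(S),&n\text{ even},\\ d(S),&n\text{ odd}.\end{cases}$$
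Since $\det T_{t,\mu}=(t-Q(\mu))\det S$, we have
\begin{equation}\label{eq:disc}
d(T_{t,\mu})=M_S\,(t-Q(\mu)).
\end{equation}
The function $Q$ induces a nondegenerate $\mathbb{Q}/\mathbb{Z}$-valued quadratic form on $A_S=\mathbb{Z}^{n-1}/\mathbb{Z}^{n-1}(2S)$, a group of order $\det(2S)$. By (\ref{eq:disc}), this form is killed by $M_S$.

Let
$$\phi(\tau,z)=\sum_{t\ge Q(\mu)}c(t,\mu)\,e(t\tau+\mu z^t)$$
be a holomorphic Jacobi form of weight $\kappa$ and index $S$ on $\Gamma_0(N)$ with character $\chi$. We recall its theta decomposition (\cite[\S5]{EZ}, \cite[\S3]{Ziegler}). For $x\in A_S$, the series
$$h_x(\tau)=\sum_t c(t,\mu)\,e\big((t-Q(\mu))\tau\big)$$
does not depend on the representative $\mu$ of $x$. The vector $h=(h_x)$ is a holomorphic modular form of weight $w=\kappa-\frac{n-1}2$ on the metaplectic cover of $\Gamma_0(N)$, for $\chi$ times the dual Weil representation of $A_S$. The group $\Gamma(M_S)$ acts trivially in the Weil representation, provided that we use the theta multiplier when $w\notin\mathbb{Z}$ (see \cite[\S2]{Shimura}).

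\begin{proposition}\label{prop:jacobi}
Assume that $\kappa>n/2+1$, and that $c(t,\mu)\ne0$ for some $(t,\mu)$ such that $d_0=d(T_{t,\mu})$ is positive and coprime to $NM_S$. Then for a positive proportion of primes $p$ there is a pair $(t,\mu)$ with $d(T_{t,\mu})=p$ and $c(t,\mu)\ne0$.
\end{proposition}

\begin{proof}
Let $\mathcal{H}$ be the span of the functions $h_x(M_S\tau)$, $x\in A_S$. By (\ref{eq:disc}), the $m$-th coefficient of any element of $\mathcal{H}$ is a linear combination of the $c(t,\mu)$ with $d(T_{t,\mu})=m$. By hypothesis, some element of $\mathcal{H}$ has nonzero $d_0$-th coefficient.

Put $M=NM_S^2$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(M)$ we have $M_S\cdot\gamma\tau=\gamma'(M_S\tau)$, where
$$\gamma'=\begin{pmatrix}a&M_Sb\\c/M_S&d\end{pmatrix}\in\Gamma_0(N).$$
Hence $\mathcal{H}$ is stable under the weight $w$ action of $\Gamma_0(M)$. If $\gamma\in\Gamma_1(M)$, then $\gamma'\in\Gamma(M_S)\cap\Gamma_1(N)$, which fixes each $h_x$. When $w\notin\mathbb{Z}$, the theta multipliers of such $\gamma$ and $\gamma'$ differ by $\left(\frac{M_S}{d}\right)$, and this equals 1 because $4M_S\mid M$. So $\Gamma_1(M)$ acts trivially on $\mathcal{H}$, and
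$$\mathcal{H}=\bigoplus_{\chi'\bmod M}\mathcal{H}\cap M_w(M,\chi').$$
One of the summands contains a form $g$ with nonzero $d_0$-th coefficient. Since $w>3/2$ and $d_0$ is coprime to $M$, Theorem \ref{thm:criterion} applies to $g$ and gives the result.
\end{proof}

At level one, and for an index of prime discriminant, a suitable $d_0$ always exists.

\begin{lemma}\label{lem:primeindex}
Assume that $N=1$, that $\phi\ne0$, and that $d(S)=r$ is an odd prime. Then $c(t,\mu)\ne0$ for some $(t,\mu)$ such that $d(T_{t,\mu})$ is positive and coprime to $M_S$.
\end{lemma}

\begin{proof}
If $n$ is odd, then $A_S\cong\mathbb{Z}/r$ and $M_S=r$. If $n$ is even, then $M_S=4r$ and $A_S$ is an orthogonal sum $\mathbb{Z}/2\oplus\mathbb{Z}/r$, where $Q(1,0)=\pm1/4$ by nondegeneracy. In both cases $Q(x)$ has exact denominator $M_S$ for every generator $x$ of $A_S$. By (\ref{eq:disc}), it suffices to show that $h_x\ne0$ for some generator $x$.

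Let $U\subset\mathbb{C}^{A_S}$ be the span of the vectors $h(\tau)$, $\tau\in\mathbb{H}_1$. It is nonzero. By the transformation laws under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$, it is stable under the operator $R$ of multiplication by $e(-Q(x))$ and under the Fourier transform of $A_S$. Suppose that every element of $U$ vanishes at all generators. The Fourier transform of a nonzero function supported at one point vanishes nowhere, so $U$ contains no such function.

If $n$ is odd, then every element of $U$ is supported at $0$, a contradiction.

If $n$ is even, then $R^r$ acts by $1$ on functions supported on $\{0\}\times\mathbb{Z}/r$, and by a primitive fourth root of unity on functions supported on $\{1\}\times\mathbb{Z}/r$. So $U=U_0\oplus U_1$ accordingly. Elements of $U_1$ are supported at $(1,0)$, so $U_1=0$. The Fourier transform of an element of $U_0$ is independent of the first coordinate and lies in $U=U_0$, so it is zero. Thus $U=0$, again a contradiction.
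\end{proof}

\subsection{Proof of Theorem \ref{thm:siegel}}

We use induction on $n$, for all $\rho$ simultaneously. For $n=1$, some component of $F$ is a nonzero elliptic modular form of level one and positive weight. It is not constant, so Theorem \ref{thm:criterion} applies with $M=1$.

Let $n\ge2$. Write
$$Z=\begin{pmatrix}\tau&z\\z^t&Z'\end{pmatrix},\qquad F(\tau,z,Z')=\sum_{S\ge0}\Phi_S(\tau,z)\,e(\tr SZ'),$$
with $\tau\in\mathbb{H}_1$, $z\in\mathbb{C}^{n-1}$ and $Z'\in\mathbb{H}_{n-1}$.

\emph{Step 1: $\Phi_S\ne0$ for some $S$ whose discriminant is an odd prime.} Let $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2n-2}(\mathbb{Z})$ and $J=CZ'+D$. The modularity of $F$ gives
\begin{equation}\label{eq:embedded}
F\big(\tau-zJ^{-1}Cz^t,\ zJ^{-1},\ \gamma Z'\big)=\rho\begin{pmatrix}1&0\\Cz^t&J\end{pmatrix}F(\tau,z,Z').
\end{equation}
Let $F_\nu$ be the nonzero homogeneous term of lowest degree $\nu$ in the Taylor expansion of $F$ at $z=0$. Comparing terms of degree $\nu$ in (\ref{eq:embedded}), we find
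$$F_\nu(\tau,z,\gamma Z')=\rho(\diag(1,J))\,F_\nu(\tau,zJ,Z').$$
Fix $\tau_0$ such that $F_\nu(\tau_0,\cdot,\cdot)\ne0$. Then $Z'\mapsto F_\nu(\tau_0,\cdot,Z')$ is a nonzero Siegel modular form of degree $n-1$ and level one. It takes values in the $W$-valued homogeneous polynomials $P(z)$ of degree $\nu$, and its type is
$$(\rho'(J)P)(z)=\rho(\diag(1,J))P(zJ).$$
Its coefficient at $S$ is the degree $\nu$ term of $\Phi_S(\tau_0,z)$. In particular only $S\ge0$ occur, which gives holomorphy at the cusp when $n=2$. Since $k(\rho')\ge k(\rho)$, the induction hypothesis provides an $S$ with $d(S)$ an odd prime and $\Phi_S\ne0$. This $S$ is positive definite, and we fix it.

\emph{Step 2: passage to a scalar Jacobi form.} The transformations of $\Phi_S$ under $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\mathbb{Z})$ and under $z\mapsto z+\tau\lambda$, $\lambda\in\mathbb{Z}^{n-1}$, are those of a Jacobi form of index $S$, with the weight factors replaced respectively by
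$$\rho\begin{pmatrix}c\tau+d&cz\\0&1_{n-1}\end{pmatrix}\quad\text{and}\quad\rho\begin{pmatrix}1&-\lambda\\0&1_{n-1}\end{pmatrix}.$$
Both matrices lie in the connected solvable group $\mathcal{P}=\left\{\left(\begin{smallmatrix}u&*\\0&1_{n-1}\end{smallmatrix}\right):u\in\mathbb{C}^\times\right\}$. By the Lie--Kolchin theorem, $W$ has a complete flag $0=W_0\subset W_1\subset\cdots$ stable under $\mathcal{P}$. Let $i$ be minimal such that $\Phi_S$ takes values in $W_i$. The group $\mathcal{P}$ acts on the line $W_i/W_{i-1}$ by a character $u^\kappa$, and $\kappa\ge k(\rho)$ because $\rho\otimes\det^{-k(\rho)}$ is polynomial.

The image $\phi$ of $\Phi_S$ in $W_i/W_{i-1}\cong\mathbb{C}$ is therefore a nonzero holomorphic Jacobi form of level one, index $S$ and weight $\kappa>n/2+1$. Its coefficient $c(t,\mu)$ is the image of $a(F,T_{t,\mu})$. By Lemma \ref{lem:primeindex}, Proposition \ref{prop:jacobi} applies to $\phi$. This completes the induction. \qed

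\subsection{Proof of Theorem \ref{thm:level}}

If $d(T)=p$ is a prime not dividing $2N$, then $p$ divides $\det(2T)$ exactly once, so $2T$ has rank $n-1$ mod $p$. Hence (2) implies (1).

Assume (1). Put $d_0=d(T_0)$, and let $B$ be the adjugate matrix of $2T_0$. Each prime $\ell\mid d_0$ is odd, and $B$ is a nonzero symmetric matrix mod $\ell$, so the quadratic form $vBv^t$ takes a nonzero value mod $\ell$. By the Chinese remainder theorem there is a $v\in\mathbb{Z}^n$ such that $vBv^t$ is nonzero and coprime to $d_0$. Dividing by the content, we may take $v$ primitive.

Choose $V\in\SL_n(\mathbb{Z})$ with first row $v$, and replace $T_0$ by $(V^{-1})^tT_0V^{-1}$. This changes neither $d_0$ nor $a(F,T_0)$, and it replaces $B$ by $VBV^t$. The lower right block $S$ of $T_0$ of size $n-1$ now satisfies $\det(2S)=vBv^t$. So $d_0$ is coprime to $NM_S$.

The $S$-th Fourier--Jacobi coefficient of $F$ is a holomorphic Jacobi form of weight $k$ and index $S$ on $\Gamma_0(N)$ with character $\chi$. Its coefficients are the $a(F,T_{t,\mu})$, one of which is $a(F,T_0)$. Thus (2) follows from Proposition \ref{prop:jacobi}. \qed

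\subsection{Proof of Corollary \ref{cor:bessel}}

Let $p>3$ be one of the primes given by Theorem \ref{thm:siegel}. Then $-p$ is a fundamental discriminant, and the $\SL_2(\mathbb{Z})$-classes of $T>0$ with $d(T)=p$ form the class group of $\mathbb{Q}(\sqrt{-p})$. The function $T\mapsto a(F,T)$ on this group is nonzero, so
$$\sum_{[T]}a(F,T)\Lambda^{-1}(T)\ne0$$
for some character $\Lambda$. Up to a nonzero factor, this sum is the $\Lambda$-Bessel period of the adelization of $F$ (see \cite{Saha}, \cite{FM}). As $F$ is not a Saito--Kurokawa lift, $\pi_F$ is tempered \cite{Weissauer}. For tempered $\pi_F$, Furusawa--Morimoto \cite{FM} proved that a nonzero $\Lambda$-Bessel period forces $L(1/2,\pi_F\times\mathrm{AI}(\Lambda))\ne0$. \qed

\end{document}
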